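\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\btheta}{\bm{\theta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\amax}{a^\star_{\max}}
\newcommand{\amin}{a^\star_{\min}}

\title{Local Convergence of Nonconvex Spike Deconvolution \\ without Hessian Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spike deconvolution asks for the amplitudes and locations of point sources that have been blurred by a known kernel. Ferreira Da Costa and Chi gave entrywise linear convergence guarantees for gradient descent on this problem, with either a fixed or an adaptive diagonal preconditioner. We give a short, self-contained proof of both guarantees. The update of each spike is the update it would undergo in isolation, plus an interference term that a single application of Cauchy's estimate controls. The proof never forms the Hessian, and it yields better rates under weaker separation conditions. In particular, the separation needed by the fixed preconditioner grows like the square root of the dynamic range, instead of its $3/2$ power. We also correct a misprint in the step-size hypothesis for that preconditioner.
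\end{abstract}

\section{Introduction}

Spike deconvolution consists in locating and weighing a few point sources from low-pass measurements. Convex programming solves the problem when the sources are well separated~\cite{CFG}, but it is cheaper to run gradient descent (GD) directly on the source parameters. Ferreira Da Costa and Chi~\cite{FC} analyzed two preconditioned versions of GD, and obtained basins of attraction and linear rates that do not depend on the number of sources. Their argument bounds a scaled Hessian uniformly along segments, starting from explicit formulas for three derivatives of the Fej\'er kernel. Our purpose is to show that the same conclusions can be read directly from the update rule.

\subsection{Observation model}

A parameter $\btheta$ lists $r$ amplitudes $a_\ell\in\mathbb{C}$ and $r$ locations $\tau_\ell\in\mathbb{R}$. The ground truth $\btheta^\star$ has nonzero amplitudes, and its locations are distinct modulo $1$. As in the analysis of~\cite{FC}, the locations are scaled so that the model is $1$-periodic. The $N=2n+1$ measurements are $x_q(\btheta^\star)$ for $|q|\le n$, where
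\[
x_q(\btheta)=g_q\sum_{\ell=1}^r a_\ell e^{-i2\pi q\tau_\ell},
\qquad
g_q=\sqrt{\frac{1}{n+1}\Big(1-\frac{|q|}{n+1}\Big)} .
\]
The loss function is
\[
\cL(\btheta)=\frac12\sum_{q=-n}^n |x_q(\btheta)-x_q(\btheta^\star)|^2 .
\]
Let $\amax$ and $\amin$ be the largest and smallest of the $|a^\star_\ell|$. The dynamic range $\kappa$, the separation $\Delta$ and the \emph{interference level} $\sigma$ are
\begin{equation}\label{eq:sigma}
\kappa=\frac{\amax}{\amin},
\qquad
\Delta=\min_{j\ne\ell}\,\min_{p\in\mathbb{Z}}|\tau_j^\star-\tau_\ell^\star+p|,
\qquad
\sigma=\frac{9\kappa}{((n+1)\Delta)^2}.
\end{equation}
For $r=1$ we take $\Delta=\infty$ and $\sigma=0$.

\subsection{Our contributions}

We derive both main theorems of~\cite{FC} from one description of a gradient step, Lemma~\ref{lem:step}. It replaces the Hessian decomposition and the two uniform Hessian bounds of~\cite{FC}. The kernel tail bound that it needs, Lemma~\ref{lem:sum}, is proved without computing any derivative. The resulting statements are stronger than the original ones.
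\begin{itemize}
\item For the fixed preconditioner, we keep the basin of radius $1/2$, improve the rate, and relax the separation condition from $(n+1)\Delta\gtrsim\kappa^{3/2}$ to $(n+1)\Delta\gtrsim\kappa^{1/2}$.
\item For the adaptive preconditioner, we improve the rate $\frac12+\gamma$ of~\cite{FC} to $\frac14+\gamma$ under the same hypotheses. Local convergence holds as soon as $(n+1)\Delta>3\sqrt\kappa$.
\end{itemize}

\subsection{Related work}

The closest work is~\cite{FC}, from which we take the model, the algorithms and the error metric. Earlier, Li and Tang~\cite{LT} showed that a weighted gradient map for a regularized loss is a contraction in a weighted $\ell_\infty$ norm, and Traonmilin and Aujol~\cite{TA} obtained basins of attraction from Hessian bounds under a restricted isometry property. Separating the contribution of one spike from the summed kernel tails of the others is a standard device, used for instance by Cand\`es and Fernandez-Granda~\cite{CFG} to build dual certificates. We apply it to the iteration itself.

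Later work extends preconditioned GD to sketched mixture models~\cite{GF}, and studies variable projection for general point spread functions~\cite{KFL}. Gabet, Kalra, Ferreira Da Costa and Lee~\cite{GKFL} analyze a full Gauss--Newton preconditioner through a scalar error recursion similar in form to~\eqref{eq:recursion} below. The results of~\cite{KFL,GKFL} rely on Beurling--Selberg approximation and concern other algorithms in Euclidean metrics, so they do not give the entrywise guarantees considered here.

\subsection{Notation and paper organization}

We assume $n\ge2$ throughout, and write $M=n+1$.

\paragraph{Fej\'er kernel} The normalized Fej\'er kernel is the entire function
\[
F_N(t)=\sum_{q=-n}^n g_q^2\cos(2\pi qt)=\frac{\sin^2(\pi Mt)}{M^2\sin^2(\pi t)} .
\]
It satisfies $F_N(0)=1$ and $F_N'(0)=0$. Set $\lambda=\sqrt{-F_N''(0)}$, so that $\lambda^2=\frac23\pi^2n(n+2)$. Since $n^2\le n(n+2)$ and $M^2\le\frac98n(n+2)$, we have
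\begin{equation}\label{eq:lambda}
(2\pi n/\lambda)^2\le6,
\qquad
\pi M/\lambda\le\sqrt{27/16}<1.3,
\qquad
\lambda>2M .
\end{equation}

Section~\ref{sec:results} states the theorems, Section~\ref{sec:analysis} proves them, and Section~\ref{sec:conclusion} concludes. The kernel tail bound is proved in Appendix~\ref{sec:fejer}.

\section{How fast does preconditioned gradient descent converge?}\label{sec:results}

\subsection{Preconditioned gradient descent}

Given $\btheta$, define the residual
\begin{equation}\label{eq:residual}
\psi(t)=\sum_{\ell=1}^r\big[a_\ell F_N(t-\tau_\ell)-a^\star_\ell F_N(t-\tau^\star_\ell)\big].
\end{equation}
Differentiating the loss shows that its gradient with respect to $a_j\in\mathbb{C}\simeq\mathbb{R}^2$ is $\psi(\tau_j)$, and that its derivative with respect to $\tau_j$ is $\Re(\overline{a_j}\psi'(\tau_j))$. One step $\btheta\mapsto\btheta^+$ of the methods of~\cite{FC} is
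\begin{equation}\label{eq:update}
a_j^+=a_j-\psi(\tau_j),
\qquad
\tau_j^+=\tau_j-\frac{\Re(\overline{a_j}\,\psi'(\tau_j))}{\lambda^2B_j^2},
\qquad j=1,\dots,r.
\end{equation}
The \emph{invariant} (fixed) preconditioner takes $B_j=A$ for an input parameter $A>0$. The \emph{adaptive} preconditioner takes $B_j=|a_j|$. The iterates are $\btheta_{k+1}=\btheta_k^+$.

\paragraph{Performance metric} The entrywise error is
\[
\eps(\btheta)=\max_j\,\max\Big\{\frac{|a_j-a_j^\star|}{|a_j^\star|},\ \lambda|\tau_j-\tau_j^\star|\Big\}.
\]
We write $\eps_k=\eps(\btheta_k)$. This is the quantity denoted by $\|\bm S(\btheta_k-\btheta^\star)\|_\infty$ in~\cite{FC}.

\subsection{Invariant preconditioning}

\begin{theorem}[Invariant preconditioner]\label{thm:fixed}
If $A\ge\amax$, $\sigma\le\frac1{12}$ and $\eps_0\le\frac12$, then the iterates with the invariant preconditioner satisfy
\begin{equation}\label{eq:fixed}
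\eps_k\le\Big(1-\frac{(\amin)^2}{4A^2}\Big)^k\eps_0
\qquad\text{for all }k\ge0 .
\end{equation}
\end{theorem}

Theorem~1 of~\cite{FC} assumes $\eps_0\le\frac12$ and $\eta:=276.21\,(A/\amin)^2\kappa\,(M\Delta)^{-2}<1$, and asserts the rate $1-(1-\eta)(\amin)^2/(4A^2)$. For $A\ge\amax$ we have $\eta\ge30\sigma$, so these hypotheses give $\sigma<\frac1{30}$. The assertion then follows from~\eqref{eq:fixed}.

The condition on $A$ is printed in that theorem as $\amax\le\frac32A$. This is a misprint for $\frac32\amax\le A$, which is the condition used in the proof and the experiments of~\cite{FC}. Our condition $A\ge\amax$ covers the intended range. With the misprinted condition the statement is false, as we check at the end of Section~\ref{sec:proof-fixed}.

\subsection{Adaptive preconditioning}

\begin{theorem}[Adaptive preconditioner]\label{thm:adaptive}
If $2\eps_0+\sigma<1$, then the iterates with the adaptive preconditioner are well defined and satisfy
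\begin{equation}\label{eq:recursion}
\eps_{k+1}\le\frac{\eps_k+\sigma}{1-\eps_k}\,\eps_k
\qquad\text{for all }k\ge0 .
\end{equation}
Consequently $\eps_k\le\rho^k\eps_0$, where $\rho=(\eps_0+\sigma)/(1-\eps_0)<1$.
\end{theorem}

Theorem~2 of~\cite{FC} assumes $\eps_0\le1-\sqrt{2/3}$ and $\gamma:=11.60\,\kappa\,(M\Delta)^{-2}<\frac12$, and asserts the rate $\frac12+\gamma$.\footnote{The numerator of $\gamma$ is printed there as $\|\bm a\|_\infty$. As its proof shows, this stands for $\amax$.} These hypotheses give $\eps_0<\frac15$ and $\frac54\sigma\le\gamma<\frac12$. Hence $2\eps_0+\sigma<\frac45$, and Theorem~\ref{thm:adaptive} applies with
\[
\rho\le\tfrac14+\tfrac54\sigma\le\tfrac14+\gamma .
\]

\section{Analysis}\label{sec:analysis}

\subsection{Preliminaries}

\subsubsection{Kernel estimates}

Put $\omega_q=2\pi q/\lambda$, so that $F_N(u/\lambda)=\sum_q g_q^2\cos(\omega_qu)$. We have $\sum_q g_q^2=\sum_q g_q^2\omega_q^2=1$, and $\omega_q^2\le6$ by~\eqref{eq:lambda}. Applying $0\le1-\cos x\le x^2/2$ and $1-x^2/6\le(\sin x)/x\le1$ term by term gives, for every real $u$,
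\begin{equation}\label{eq:near}
|1-F_N(u/\lambda)|\le\frac{u^2}{2},
\qquad
F_N'(u/\lambda)=-\lambda su\quad\text{for some }s\in[1-u^2,1].
\end{equation}
Away from the origin we use the following bound, proved in Appendix~\ref{sec:fejer}.

\begin{lemma}[Summation bound]\label{lem:sum}
Suppose that $M\Delta\ge3$. Fix $j$ and let $d_\ell=\tau_j^\star-\tau_\ell^\star$. There are numbers $b_\ell\ge0$ with $\sum_{\ell\ne j}b_\ell\le3(M\Delta)^{-2}$ such that
\[
|F_N^{(m)}(t)|\le m!\,\lambda^m b_\ell
\]
for all $\ell\ne j$, all integers $m\ge0$, and all real $t$ with $|t-d_\ell|\le1/\lambda$.
\end{lemma}

\subsubsection{Decomposition of one step}

\begin{lemma}[One step]\label{lem:step}
Suppose that $\sigma\le1$ and $\eps:=\eps(\btheta)\le\frac12$. Fix $j$, and let
\[
z=a_j/a_j^\star,\qquad u=\lambda(\tau_j-\tau_j^\star),\qquad c=|a_j^\star|^2/B_j^2 .
\]
Let $z^+$ and $u^+$ be the values of $z$ and $u$ after the step~\eqref{eq:update}. Then, for some $s\in[1-\eps^2,1]$,
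\begin{equation}\label{eq:step}
|z^+-1|\le\Big(\frac\eps2+\sigma\Big)\eps,
\qquad
\big|u^+-(1-cs\,\Re z)\,u\big|\le c|z|\,\sigma\eps .
\end{equation}
\end{lemma}

\begin{proof}
For $m=0,1$, let $\lambda^ma_j^\star R_m$ be the contribution of the indices $\ell\ne j$ in~\eqref{eq:residual} to $\psi^{(m)}(\tau_j)$. The term of index $\ell$ equals
\[
(a_\ell-a_\ell^\star)F_N^{(m)}(\tau_j-\tau_\ell)
+a_\ell^\star\big[F_N^{(m)}(\tau_j-\tau_\ell)-F_N^{(m)}(\tau_j-\tau_\ell^\star)\big].
\]
The two arguments differ by at most $\eps/\lambda$, and both lie within $2\eps/\lambda\le1/\lambda$ of $d_\ell$. Since $\sigma\le1$ implies $M\Delta\ge3$, Lemma~\ref{lem:sum} and the mean value theorem bound the modulus of this term by
\[
\amax\,\eps\,\big(m!+(m+1)!\big)\lambda^mb_\ell\le3\amax\,\eps\,\lambda^mb_\ell .
\]
Summing over $\ell\neq j$ gives $|R_m|\le9\kappa(M\Delta)^{-2}\eps=\sigma\eps$.

Now add the term $\ell=j$. With $s$ as in~\eqref{eq:near},
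\[
\psi(\tau_j)=a_j^\star\big(z-F_N(u/\lambda)+R_0\big),
\qquad
\psi'(\tau_j)=\lambda a_j^\star(su+R_1).
\]
The update~\eqref{eq:update} therefore reads
\[
z^+=F_N(u/\lambda)-R_0,
\qquad
u^+=(1-cs\,\Re z)\,u-c\,\Re(\overline zR_1).
\]
Both inequalities follow from~\eqref{eq:near}, $|u|\le\eps$ and $|R_m|\le\sigma\eps$.
\end{proof}

\begin{remark}
The term $\ell=j$ does not decay with $\Delta$, so it needs its own treatment. The proof of~\cite[Lemma~7]{FC} includes this term in a summation bound that was established only for $\ell\ne j$. Our argument does not use that lemma.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:fixed}}\label{sec:proof-fixed}

Suppose that $\eps=\eps_k\le\frac12$, and apply Lemma~\ref{lem:step} to $\btheta_k$ and any index $j$. Here $(\amin/A)^2\le c\le1$. From $s\in[\frac34,1]$ and $|z-1|\le\frac12$ we get $s\,\Re z\in[\frac38,\frac32]$. Hence
\[
|1-cs\,\Re z|\le\max\big\{1-\tfrac38c,\ \tfrac12\big\}=1-\tfrac38c .
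\]
Since $|z|\le\frac32$ and $\sigma\le\frac1{12}$, the bounds~\eqref{eq:step} give
\[
|u^+|\le\Big(1-\frac{3c}8+\frac c8\Big)\eps=\Big(1-\frac c4\Big)\eps,
\qquad
|z^+-1|\le\frac\eps3\le\Big(1-\frac c4\Big)\eps .
\]
Thus $\eps_{k+1}\le\big(1-(\amin)^2/(4A^2)\big)\eps_k\le\frac12$, and the theorem follows by induction. \qed

\begin{remark}[The misprinted condition on $A$]
Take $n=99$, two spikes of amplitude $1$ at $0$ and $\frac12$, and $A=\frac23$. Then $\amax=\frac32A$, $\eta<0.05$ and $\sigma=0.0036$. Initialize the first spike with $z=\frac32$ and $u=\frac12$, and the second at its true value, so that $\eps_0=\frac12$. Lemma~\ref{lem:step}, with $c=\frac94$ and $s\ge\frac34$, gives
\[
\eps_1\ge|u^+|\ge\tfrac12\big(\tfrac{81}{32}-1-\tfrac{27}8\sigma\big)>\tfrac34>\eps_0 .
\]
So the condition $\amax\le\frac32A$ does not ensure contraction.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:adaptive}}

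Suppose that $\eps=\eps_k\le\eps_0$. Then $\eps<\frac12$ and $\sigma<1$, so no amplitude of $\btheta_k$ vanishes and Lemma~\ref{lem:step} applies to every index $j$. Here $c=|z|^{-2}$, whence $c\,\Re z=\Re(1/z)$ and $c|z|\le1/(1-\eps)$.

The map $z\mapsto1/z$ sends the disc $|z-1|\le\eps$ onto the disc whose diameter is the real interval $[\frac1{1+\eps},\frac1{1-\eps}]$. Since $1-\eps^2\le s\le1$, it follows that
\[
1-\eps\le s\,\Re(1/z)\le\frac1{1-\eps},
\qquad\text{and so}\qquad
|1-cs\,\Re z|\le\frac{\eps}{1-\eps}.
\]
By~\eqref{eq:step}, both $|u^+|$ and $|z^+-1|$ are at most $\frac{\eps+\sigma}{1-\eps}\,\eps$, which is~\eqref{eq:recursion}. The factor $\frac{\eps+\sigma}{1-\eps}$ increases with $\eps$, so it is at most $\rho<1$. Thus $\eps_{k+1}\le\rho\,\eps_k\le\eps_0$, and the theorem follows by induction. \qed

\section{Conclusion}\label{sec:conclusion}

Both guarantees of~\cite{FC} follow from the dynamics of an isolated spike, perturbed by an interference of size at most $\sigma\eps$. The two preconditioners differ only in the effective step size $c$ for the location. This factor multiplies the restoring term and the interference alike. As a result, a separation of order $\sqrt\kappa/n$ suffices for both methods. The adaptive preconditioner converges faster because it keeps $c$ close to $1$ for every spike.

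\appendix

\section{Summation bound for the Fej\'er kernel}\label{sec:fejer}

We use two textbook facts~\cite{Ahlfors}. The first is Cauchy's estimate: if an entire function $f$ satisfies $|f|\le b$ on the circle of radius $R$ about $t$, then $|f^{(m)}(t)|\le m!\,R^{-m}b$. The second is the expansion $\pi^2/\sin^2(\pi x)=\sum_{p\in\mathbb{Z}}(x+p)^{-2}$ for $x\notin\mathbb{Z}$.

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
We may assume $r\ge2$. Let $\ell\ne j$ and $|t-d_\ell|\le1/\lambda$, and let $\zeta=x+iy$ lie on the circle of radius $1/\lambda$ about $t$. By~\eqref{eq:lambda}, we have $|x-d_\ell|\le2/\lambda\le1/M\le\Delta/3$. Since $|d_\ell+p|\ge\Delta$, this gives $|x+p|\ge\frac23|d_\ell+p|$ for every $p\in\mathbb{Z}$.

The identity $|\sin(\alpha+i\beta)|^2=\sin^2\alpha+\sinh^2\beta$ and~\eqref{eq:lambda} give
\[
|\sin(\pi\zeta)|\ge|\sin(\pi x)|,
\qquad
|\sin(\pi M\zeta)|\le\cosh(\pi M/\lambda)\le\cosh1.3<2 .
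\]
Therefore
\[
|F_N(\zeta)|\le\frac{4}{M^2\sin^2(\pi x)}
=\frac4{\pi^2M^2}\sum_{p\in\mathbb{Z}}\frac1{(x+p)^2}
\le\frac9{\pi^2M^2}\sum_{p\in\mathbb{Z}}\frac1{(d_\ell+p)^2}=:b_\ell ,
\]
and Cauchy's estimate yields $|F_N^{(m)}(t)|\le m!\,\lambda^mb_\ell$.

The real numbers $d_\ell+p$, for $\ell\ne j$ and $p\in\mathbb{Z}$, are at distance at least $\Delta$ from one another and from $0$. The $h$-th of them on either side of $0$ thus has modulus at least $h\Delta$. Hence
\[
\sum_{\ell\ne j}b_\ell\le\frac9{\pi^2M^2}\cdot2\sum_{h\ge1}\frac1{(h\Delta)^2}=\frac3{(M\Delta)^2}. \qedhere
\]
\end{proof}

\end{document}
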